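\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{mathpazo}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{claim}{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\tc}{tc}
\DeclareMathOperator{\tp}{tp}
\newcommand{\re}[1]{\langle #1\rangle}
\newcommand{\cT}{\mathcal T}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[Hitting times for monochromatic tree partitions]{Hitting times for monochromatic tree partitions in 2-coloured random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, with high probability, as soon as the random bipartite graph
process has diameter at most three, every red--blue colouring of its edges admits
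a partition of the vertex set into at most three monochromatic trees. One step
earlier, three monochromatic components do not always suffice even for a cover.
This strengthens the three-component theorem of Liu and Yang from covers to
partitions, and from the order of the threshold to the exact hitting time. We
also prove the corresponding result for two trees in the ordinary random graph
process, which confirms the two-colour conjecture of Bal and DeBiasio with its
sharp constant \(\sqrt2\).
\end{abstract}

\maketitle

\section{Introduction}

For a graph \(G\), let \(\tc_2(G)\) be the least \(k\) such that, in every
red--blue colouring of \(E(G)\), some \(k\) or fewer monochromatic trees cover
\(V(G)\). Define \(\tp_2(G)\) in the same way with vertex-disjoint trees. A single
vertex counts as a tree. Clearly \(\tc_2(G)\le\tp_2(G)\), and neither parameter
increases when an edge is added.

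The study of these parameters in random graphs began with Bal and DeBiasio
\cite{BD}. They showed that \(\tp_2(G(n,p))\le2\) with high probability when
\(p\ge C(\log n/n)^{1/3}\), and conjectured that
\(p>(1+\varepsilon)\sqrt{2\log n/n}\) is enough. Kohayakawa, Mota and Schacht
\cite{KMS} obtained the conclusion for \(p\gg\sqrt{\log n/n}\). They remarked that
their proof works for a large constant in place of \(\gg\), and left the
conjectured constant \(\sqrt2\) open.

For the random bipartite graph \(G(n,n,p)\), Fern\'andez, Pavez-Sign\'e and Stein
\cite{FPS} conjectured that \(\sqrt{\log n/n}\) is the threshold for
\(\tc_2\le3\). They proved that \(\tc_2\ge4\) with high probability when
\(p\le c\sqrt{\log n/n}\), and that for \(p\ge C\sqrt{\log n/n}\) three disjoint
monochromatic trees cover all but \(200/p\) vertices. Liu and Yang \cite{LY}
settled the conjecture by showing that \(\tc_2(G(n,n,p))\le3\) with high
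probability when \(p\gg\sqrt{\log n/n}\). Their components may overlap, so the
partition problem remained open, as did the sharp threshold for covers.

We answer both questions by identifying the only obstruction: two vertices on the
same side with no common neighbour. A bipartite graph with \(n\ge2\) vertices on
each side has no such pair exactly when its diameter is at most three. In the
\emph{random process} on a graph \(K\), the edges of \(K\) are added in uniformly
random order, and \(G_m\) denotes the spanning subgraph formed by the first \(m\)
of them.

\begin{theorem}\label{thm:bip}
In the random process on \(K_{n,n}\), let \(\tau\) be the first \(m\) for which
\(G_m\) has diameter at most three. Then, with high probability,
\[
\tc_2(G_m)\ge4\ \text{ for all }m<\tau
\qquad\text{and}\qquad
\tp_2(G_m)\le3\ \text{ for all }m\ge\tau.
\]
\end{theorem}

A shorter version of the argument applies to ordinary random graphs.

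\begin{theorem}\label{thm:gnp}
In the random process on \(K_n\), let \(\tau\) be the first \(m\) for which
\(G_m\) has diameter at most two. Then, with high probability,
\[
\tc_2(G_m)\ge3\ \text{ for all }m<\tau
\qquad\text{and}\qquad
\tp_2(G_m)\le2\ \text{ for all }m\ge\tau.
\]
\end{theorem}

\begin{coro}\label{cor:window}
Suppose that \(np^2-2\log n\to c\in[-\infty,\infty]\). Then
\[
\mathbb P\bigl(\tp_2(G(n,n,p))\le3\bigr)\to\exp(-e^{-c}),
\qquad
\mathbb P\bigl(\tp_2(G(n,p))\le2\bigr)\to\exp(-e^{-c}/2).
\]
The same limits hold with \(\tc_2\) in place of \(\tp_2\).
\end{coro}

In particular, the two-colour case of the Bal--DeBiasio conjecture
\cite[Conjecture~8.1]{BD} holds as stated. Moreover, \(\tc_2(G(n,n,p))\ge3\) with
high probability whenever \(p\le1-3\log n/n\) \cite[Proposition~1.2]{FPS}. Hence
both bipartite parameters equal three with high probability whenever
\(np^2-2\log n\to\infty\) and \(p\le1-3\log n/n\).

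The proof builds \emph{thin} trees, which use only a vanishing proportion of a
typical common neighbourhood and so hardly obstruct one another. A bounded number
of such trees accounts for all but \(O(\sqrt n)\) vertices. We attach the
remaining vertices through private neighbours supplied by Hall's theorem, and we
treat the few pairs of very small codegree separately.

Several ideas come from earlier work. The use of vertices that can join either of
two trees, and of the degeneracy of the exceptional set, goes back to \cite{KMS};
the former was adapted to bipartite graphs in \cite{FPS}. The observation that it
is enough to cover one side with two components appears in \cite[Case~(1.1)]{LY}
and in \cite{BKLMS}, and Proposition~\ref{prop:finish} is a partition version of
it. Our configuration of two red and two blue trees, and the way we rule out its
exceptional vertices, are modelled on Case~3 and the alternating expansion
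argument of \cite{LY}. The colourings for the lower bounds are variants of those
in \cite{BD,KMS,FPS}.

Section~2 contains the properties of random graphs that we need. Section~3
develops the lemmas on thin trees, and Section~4 proves the theorems.

\section{Preliminaries}

We treat the two models together. In the bipartite model there are two
\emph{sides} \(A\) and \(B\), each \emph{opposite} to the other. In the ordinary
model the whole vertex set is the only side, and it is opposite to itself.
Logarithms are natural, \(n\) is large, and inessential roundings are ignored. Put
\[
\ell=\log n,\qquad p_0=\sqrt{2\ell/n},\qquad d=p_0n,\qquad
\kappa=\lfloor\sqrt{\log\ell}\rfloor,
\]
\[
D=\frac{10\ell}{\log\ell},\qquad t=\frac{\ell}{\log\kappa},\qquad
h=\frac{\ell}{\sqrt{\log\kappa}},\qquad \delta=\frac h\ell .
\]
Thus \(\kappa D=o(h)\), \(t=o(h)\) and \(h=o(\ell)\). We use the standard Chernoff
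bounds and the method of moments; see \cite{JLR}. The first lemma restates the
fact that a graph or its complement is connected.

\begin{lemma}\label{lem:complete}
Every red--blue coloured complete graph has a monochromatic spanning tree.
\end{lemma}

Call two vertices on the same side a \emph{distant pair} if their distance exceeds
two. The next lemma belongs to the classical theory of the diameter
\cite{Bol,BK}; we include the short proof.

\begin{lemma}[Distant pairs]\label{lem:poisson}
If \(np^2-2\ell\to c\in\mathbb R\), then the number of distant pairs converges in
distribution to a Poisson variable with mean \(e^{-c}\) in \(G(n,n,p)\), and with
mean \(e^{-c}/2\) in \(G(n,p)\).
\end{lemma}

\begin{proof}
Fix \(j\) distinct pairs, each within a side, and let \(S\) be their union. With
probability \(1-o(1)\) the set \(S\) spans no edge. A vertex outside \(S\) that is
opposite to \(j'\) of the pairs is a common neighbour of at least one of them with
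probability \(j'p^2+O(p^3)\). As \(np^3\to0\), all \(j\) pairs are distant with
probability \((1+o(1))n^{-2j}e^{-jc}\). Only \(O(n^{2j-1})\) choices of the pairs
have \(|S|<2j\). The \(j\)th factorial moment therefore tends to \(e^{-jc}\) or to
\((e^{-c}/2)^j\), according to the model.
\end{proof}

Give the possible edges independent uniform labels in \([0,1]\). Ordering the
edges by label produces the random process. Define \(p_\pm\) by
\(np_\pm^2=(2\pm0.01)\ell\), and let \(G_\pm\) consist of the edges with label at
most \(p_\pm\).

\begin{lemma}[Typical properties]\label{lem:typical}
With high probability, every graph \(G\) with \(G_-\subseteq G\subseteq G_+\) and
no distant pair has the following properties.
\begin{enumerate}[\upshape(G1)]
\item All degrees lie in \([0.99d,1.01d]\), and all codegrees are at most
\(20\ell\).
\item There is a family of vertex-disjoint paths of length two, called
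\emph{weak paths}, such that any two vertices on the same side have at least
\(\ell/100\) common neighbours or are the ends of a weak path. Every vertex has at
most \(8\) neighbours in the set \(\Lambda\) of all vertices on weak paths.
\item Every set \(S\) with \(|S|\le\sqrt n\,\ell^{1/4}\) spans at most \(D|S|\)
edges.
\item If \(J\subseteq N(x)\) and \(|J|\ge d/3\), then all but at most \(\sqrt n\)
of the vertices \(v\notin J\cup\{x\}\) on the side of \(x\) have at least \(h\)
neighbours in \(J\).
\item If \(X\) and \(U\) lie in opposite sides, \(|X|\ge\sqrt n/\kappa^3\) and
\(|U|\ge n/\kappa\), then the number of adjacent pairs in \(X\times U\) is between
\(p_0|X||U|/2\) and \(2p_0|X||U|\).
\item In the bipartite model, if \(x\in A\), \(y\in B\), and \(J\subseteq N(x)\)
and \(J'\subseteq N(y)\) both have size at least \(d/\kappa^2\), then some edge
joins \(J\) to \(J'\).
\end{enumerate}
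\end{lemma}

\begin{proof}
Chernoff's bounds show that both \(G_-\) and \(G_+\) satisfy (G1), and hence so
does \(G\). Below we use the following form of the lower tail: a binomial variable
with mean \(\mu>a>0\) is at most \(a\) with probability at most
\(e^{-\mu}(e\mu/a)^a\).

For (G2), call a pair within a side \emph{low} if it has fewer than \(\ell/100\)
common neighbours in \(G_-\). When \(a=\ell/100\) and \(\mu\ge1.98\ell\), the tail
bound is at most \(n^{-1.9}\). Condition on the \(G_-\)-neighbourhood of a vertex
\(u\), of size \((1+o(1))p_-n\). The numbers of neighbours that two other vertices
\(v,v'\) on its side have in this set, disregarding \(v\) and \(v'\), are
independent binomials with mean at least \(1.98\ell\). So the probability that two
low pairs intersect is \(o(1)+O(n^{3-3.8})=o(1)\).

Now consider a configuration with a bounded number \(s\) of vertices, containing
\(j\) disjoint low pairs and \(f\) prescribed edges of \(G_+\). If we disregard
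common neighbours inside the configuration, these \(j+f\) requirements depend on
disjoint sets of labels. The expected number of copies is thus at most
\(n^{s-1.9j-f/2+o(1)}\). This tends to zero when \((s,j,f)\) is
\[
(2,1,1),\qquad(4,2,2),\qquad(5,2,4)\qquad\text{or}\qquad(10,3,9).
\]
The first case shows that low pairs are non-adjacent, so each has a common
neighbour in \(G\). Choosing one for each low pair defines the weak paths. The
second and third cases show that these paths are disjoint. The fourth shows that
no vertex has neighbours on three weak paths that do not contain it. This proves
(G2).

If \(s\le\sqrt n\,\ell^{1/4}\), then \(esp_+/(2D)\le\ell^{-1/5}\). The probability
that some \(s\)-set spans more than \(Ds\) edges of \(G_+\) is therefore at most
\((2n\ell^{-D/5})^s=(2/n)^s\). Summing over \(s\) gives (G3).

For (G4), expose the \(G_+\)-neighbourhood of \(x\); we may assume that it has at
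most \(2^{1.01d}\) subsets \(J\). Fix one with \(|J|\ge d/3\). The numbers of
\(G_-\)-neighbours in \(J\) of the vertices \(v\) are independent binomials with
mean at least \(0.66\ell\). Each is below \(h\) with probability at most
\(n^{-0.6}\). Hence \(\sqrt n\) of them are below \(h\) with probability at most
\((en^{-0.1})^{\sqrt n}\). Since \(d=o(\sqrt n\,\ell)\), a union bound over \(x\)
and \(J\) applies.

In (G5) we have \(p_0|X||U|\gg n\), and each edge is counted at most twice. So the
bounds fail for a given \(X,U\) in \(G_-\) or \(G_+\) with probability
\(e^{-\omega(n)}\), while there are only \(O(4^n)\) choices. For (G6), expose the
\(G_+\)-neighbourhoods of \(x\) and \(y\). There are at most \(2^{2.02d}\) choices
of \(J\) and \(J'\). Each spans no edge of \(G_-\) with probability at most
\(\exp(-p_-(d/\kappa^2-1)^2)=e^{-\omega(d)}\).
\end{proof}

\section{Thin trees}

Fix a graph \(G\) satisfying (G1)--(G6) and a red--blue colouring of its edges.
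All asymptotic estimates are uniform in \(G\) and in the colouring. The implied
constants in the conclusion of a lemma depend only on those in its hypotheses, and
each lemma will be used a bounded number of times. Every statement remains true
with the colours exchanged.

We call a set of vertices
\begin{itemize}
\item \emph{tiny} if it has size \(O(\sqrt n)\);
\item \emph{thin} if it meets \(N(u)\cap N(v)\) in \(O(t)\) vertices for all
\(u\ne v\);
\item \emph{null} if it meets every neighbourhood in \(o(d)\) vertices;
\item \emph{large} if it lies in one side and meets some neighbourhood in
\(\Omega(d)\) vertices.
\end{itemize}
By (G1) and (G2), the set \(\Lambda\) is tiny and thin. Tiny sets are null. If
\(Q\) is thin, then counting paths of length two from \(u\) through \(Q\) gives
\begin{equation}\label{eq:thin}
|Q\cap N(u)|=O(nt/d)=o(\delta d),
\end{equation}
so thin sets are null as well.

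\begin{lemma}[Sampling]\label{lem:sample}
Let \(W\) be a random set of vertices with
\(\mathbb P(K\subseteq W)\le(4/\kappa)^{|K|}\) for every set \(K\). Then \(W\) is
thin with probability at least \(1-n^{-2}\).
\end{lemma}

\begin{proof}
Let \(j=\lceil10t\rceil\). A given common neighbourhood contains \(j\) vertices of
\(W\) with probability at most
\(\binom{20\ell}{j}(4/\kappa)^j\le(8e\log\kappa/\kappa)^j\le\kappa^{-j/2}\le n^{-5}\).
\end{proof}

Keeping each vertex with probability \(1/\kappa\), we see that a large set \(U\)
contains a thin set of at least \(3d/\kappa^2\) vertices with a common neighbour.
By \eqref{eq:thin}, it can be chosen outside \(\Lambda\) and any given thin set.
We call it a \emph{sample} of \(U\). In the bipartite model, (G6) shows that the
vertices of the opposite side with no neighbour in a sample form a null set.

\begin{lemma}[Private neighbours]\label{lem:select}
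Let \(Z\) be tiny. Suppose that for each \(z\in Z\) we are given at most four
subsets of \(N(z)\), each of size at least \(h/2\). Then all these sets have
distinct representatives that together form a thin set.
\end{lemma}

\begin{proof}
Take a non-empty subfamily, let \(\Gamma\) be its union, and let \(Z'\) consist of
the vertices to which its sets belong. If \(|\Gamma|<4\kappa|Z'|\), then
\(Z'\cup\Gamma\) has at most \(5\kappa|Z'|\) vertices and spans at least
\(h|Z'|/4\) edges. This contradicts (G3), since \(\kappa D=o(h)\). By Hall's
theorem, the given sets therefore contain pairwise disjoint subsets of size
\(\kappa\). Pick one vertex from each, uniformly and independently, and apply
Lemma~\ref{lem:sample}.
\end{proof}

Two vertices are \emph{linked} in a colour if at least \(h\) vertices are joined to
both of them in that colour. Any forest of links on a tiny set can be
\emph{realised}: we can choose such a common neighbour for each link, so that the
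chosen vertices form a thin set avoiding \(\Lambda\) and any given thin set. To see
this, root the forest, assign each link to its end farther from the root, and apply
Lemma~\ref{lem:select}.

We identify trees with their vertex sets, and allow them to be empty. If \(T\) is a
monochromatic tree, a \emph{\(T\)-neighbour} of \(v\) is a vertex joined to \(v\)
in the colour of \(T\). The \emph{reach} \(\re T\) consists of \(T\) and all
vertices with a \(T\)-neighbour in \(T\). A tree may be given a \emph{backing}
\(F_T\subseteq\re T\), which is empty unless specified. We say that \(T\)
\emph{supports} \(v\) if \(v\in\re T\), or if \(v\) has at least \(h\)
\(T\)-neighbours in \(F_T\cap N(x)\) for some \(x\ne v\). Several trees support a
set if each of its vertices is supported by one of them.

\begin{lemma}[From support to partition]\label{lem:partition}
Suppose that \(k\le3\) disjoint monochromatic trees with pairwise disjoint backings
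support \(V(G)\), and that the union of the trees meets the union of the backings
in a thin set. Then \(V(G)\) can be partitioned into at most \(k\) monochromatic
trees.
\end{lemma}

\begin{proof}
Attach to each tree \(T\) the vertices of \(F_T\) that lie in no tree. Since
\(t=o(h)\), every remaining vertex supported by \(T\) has a \(T\)-neighbour in the
enlarged tree, and can be attached to it as a leaf.
\end{proof}

A \emph{system} is a family of at most four disjoint thin monochromatic trees with
pairwise disjoint backings. An \emph{extension} of it is a system obtained by
enlarging the trees, keeping their colours and backings, \emph{without adding any
vertex of \(\Lambda\)}. It \emph{avoids} a set \(Q\) if no vertex of \(Q\) is
added. Given a system and a thin set \(Q\), we write \(Q_0\) for the union of
\(Q\), \(\Lambda\) and the trees, and we put
\[
\re T_2=\re T\cup\{w: w\text{ has a \(T\)-neighbour in }\re T\setminus Q_0\}.
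\]

\begin{lemma}[Growth]\label{lem:grow}
For every system and every thin set \(Q\) there is an extension \((T^+)\) avoiding
\(Q\) such that, for each tree \(T\), every vertex outside \(\re{T^+}\) has fewer
than \(\delta d\) \(T\)-neighbours in \(\re T_2\).
\end{lemma}

\begin{proof}
Independently assign each vertex outside \(Q_0\) to at most one tree, each tree
being chosen with probability \(1/\kappa\). Let \(T^+\) consist of \(T\) and all
vertices that can be reached from \(T\), in its colour, using only vertices
assigned to \(T\). With high probability these trees are thin.

Suppose that \(v\notin\re T\) has at least \(\delta d\) \(T\)-neighbours in
\(\re T_2\). By \eqref{eq:thin}, at least \(\delta d/2\) of them lie outside
\(Q_0\). Each of these is the second vertex of a path from \(v\) to \(T\), of length
two or three and in the colour of \(T\), whose interior avoids \(Q_0\). By (G1), no
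vertex is interior to more than \(20\ell+1\) of the paths. So at least \(n^{1/3}\)
of them have disjoint interiors, and
\(\mathbb P(v\notin\re{T^+})\le(1-\kappa^{-2})^{n^{1/3}}=o(1/n)\).
\end{proof}

On a tiny set we can do much better, replacing \(\delta d\) by \(h\).

\begin{lemma}[Closure]\label{lem:closure}
Let a system, a thin set \(Q\) and a tiny set \(Z\) be given. There are sets
\(C_T\), and an extension \((T^+)\) that avoids \(Q\) and adds only a tiny set of
vertices, such that for each tree \(T\):
\begin{enumerate}[\upshape(i)]
\item \(C_T\) contains \(T^+\) and every vertex supported by \(T\);
\item \(T^+\) supports \(C_T\), and \(C_T\cap Z\subseteq\re{T^+}\);
\item every vertex of \(Z\setminus C_T\) has fewer than \(h\) \(T\)-neighbours in
\(C_T\setminus Q_0\).
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the set of vertices supported by \(T\). As long as possible, add a
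vertex \(z\in Z\) that has at least \(h\) \(T\)-neighbours outside \(Q_0\) in the
current set, and call the set of these neighbours \(\Gamma_T(z)\). Let \(C_T\) be
the final set, so that (iii) holds. By Lemma~\ref{lem:select}, the sets
\(\Gamma_T(z)\) have distinct representatives forming a thin and tiny set \(W\).

If \(v\in Z\cup W\) is supported by \(T\) but is not in \(\re T\), then \(v\) has
at least \(h-O(t)\) \(T\)-neighbours in \(F_T\setminus(Q_0\cup W)\). Apply
Lemma~\ref{lem:select} again to choose distinct representatives for these sets.
Let \(T^+\) consist of \(T\) and all representatives chosen for \(T\) in the two
rounds. Those of the second round lie in \(\re T\). By induction on the order in
which vertices entered \(C_T\), every first-round representative for \(T\) and
every vertex of \(C_T\cap Z\) is joined to \(T\) by a path in its colour with
interior in \(T^+\). Thus \(T^+\) spans a tree, and (i) and (ii) follow.
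\end{proof}

The next two lemmas create trees.

\begin{lemma}[Linear reach]\label{lem:hub}
Let \(Q\) be thin, and let \(X\) and \(U\) lie in opposite sides. Suppose that
\(X\) is disjoint from \(Q\cup\Lambda\), that \(|X|\ge\sqrt n/2\), and that every
vertex of \(X\) has \(\Omega(d)\) blue neighbours in \(U\). Then some thin blue
tree \(L\), disjoint from \(Q\cup\Lambda\), satisfies \(|\re L\cap U|=\Omega(n)\).
\end{lemma}

\begin{proof}
Assume that \(|X|=\sqrt n/2\), and delete the null set \(X\cup Q\cup\Lambda\) from
\(U\). Each vertex of \(X\) keeps at least \(\varepsilon d\) blue neighbours in
\(U\), for a constant \(\varepsilon>0\). There are \(\Omega(n\sqrt\ell)\) blue
edges between \(X\) and \(U\). By convexity, there are \(\Omega(n\ell)\) blue paths
of length two with ends in \(X\) and middle in \(U\). By (G1), some \(x_0\in X\) is
joined by such paths to a set \(X'\subseteq X\) of \(\Omega(\sqrt n)\) vertices.

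Let \(W\) contain each vertex outside \(Q\cup\Lambda\) independently with
probability \(1/\kappa\), and let \(L\) span the blue component of \(x_0\) in
\(G[W\cup\{x_0\}]\). Each vertex of \(X'\) lies in \(L\) with probability at least
\(\kappa^{-2}\). Hence \(|L\cap X'|\ge|X'|/(2\kappa^2)\) with probability at least
\(1/(2\kappa^2)\). By Lemma~\ref{lem:sample} there is an outcome in which \(L\) is
thin and \(|L\cap X'|\ge\sqrt n/\kappa^3\). Every vertex of \(L\cap X'\) has at
least \(\varepsilon d\) neighbours in \(\re L\cap U\). The upper bound in (G5) shows
that this set is not contained in any set of size \(\varepsilon n/4\).
\end{proof}

\begin{lemma}[Monochromatic pairs]\label{lem:mono}
In the bipartite model, let \(U\subseteq A\) and \(U'\subseteq B\) be large, and
suppose that all edges between them are blue. For every thin set \(Q\) there is a
thin blue tree \(L\), disjoint from \(Q\cup\Lambda\), such that
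\((U\cup U')\setminus\re L\) is null.
\end{lemma}

\begin{proof}
Take samples \(J\subseteq U\) and \(J'\subseteq U'\) outside \(Q\cup\Lambda\), and
put \(s=d/\kappa^2\). We argue as in \cite[Corollary~3.2]{LY}. If every component of
\(G[J,J']\) has fewer than \(s\) vertices in \(J\), then some union \(K\) of
components has \(s\le|K\cap J|<2s\). By (G6), both \(J'\setminus K\) and
\(J'\cap K\) have fewer than \(s\) vertices, which is impossible. So some component
has at least \(s\) vertices in \(J\), and by (G6) also at least \(s\) in \(J'\).
Let \(L\) be a spanning tree of it, and apply (G6) once more.
\end{proof}

\begin{lemma}[Adding a second tree]\label{lem:pair}
Let \(\Sigma\) be a side, let \(R\) be a thin red tree whose reach contains
\(\Omega(n)\) vertices of the opposite side, and let \(Q\) be a thin set disjoint
from \(R\). There are an extension \(R'\) of \(R\) avoiding \(Q\), and a thin blue
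tree \(L\) disjoint from \(R'\cup Q\cup\Lambda\), such that
\(\Sigma\setminus(\re{R'}\cup\re L\cup Q)\) is tiny.
\end{lemma}

\begin{proof}
Let \(U\) be the part of \(\re R\) in the side opposite to \(\Sigma\). Extend \(R\)
to \(R^+\) by Lemma~\ref{lem:grow}, and put
\(X=\Sigma\setminus(\re{R^+}\cup Q\cup\Lambda)\). If \(|X|<\sqrt n\), take
\(L=\emptyset\). Otherwise, by (G5), at least \(\sqrt n/2\) vertices of \(X\) have
\(\Omega(d)\) neighbours in \(U\), of which fewer than \(\delta d\) are red.
Lemma~\ref{lem:hub} gives a thin blue tree \(L\), disjoint from
\(R^+\cup Q\cup\Lambda\), with \(|\re L\cap U|=\Omega(n)\). By (G5), all but a tiny
set of the vertices of \(\Sigma\) have \(\Omega(d)\) neighbours in
\(\re L\cap\re{R^+}\), and so at least \(\delta d\) in one colour. Applying
Lemma~\ref{lem:grow} to \((R^+,L)\) completes the proof.
\end{proof}

\begin{lemma}[Absorption]\label{lem:absorb}
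Let a red tree \(R\) and a blue tree \(L\) form a system, let \(Q\) be a thin set
disjoint from them, and let \(\Sigma\) be a side such that
\(\Sigma\setminus(\re R\cup\re L\cup Q)\) is tiny. There is an extension
\((R^+,L^+)\) avoiding \(Q\) with the following property, and with the property
obtained from it by exchanging the two trees and the two colours.

Suppose that some \(x\in\Sigma\setminus(\re{R^+}\cup\re{L^+})\) has at least
\(0.4d\) neighbours in \(\re R\). Then there is a set \(J\subseteq N(x)\cap\re R\),
with \(|J|\ge d/3\), such that all but a tiny set of the vertices of
\(\Sigma\setminus(\re R\cup Q)\) send at least \(h\) edges to \(J\), all of them
red. In particular, \(R\) with backing \(J\) supports all but a tiny subset of
\(\Sigma\setminus Q\).
\end{lemma}

\begin{proof}
Take the extension from Lemma~\ref{lem:grow}. Then \(x\) has fewer than
\(2\delta d\) neighbours in \(\re R\cap\re L_2\), so
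\(J=(N(x)\cap\re R)\setminus\re L_2\) has size at least \(d/3\). By the definition
of \(\re L_2\), every edge between \(J\) and \(\re L\setminus(R\cup Q\cup\Lambda)\)
is red. The latter set contains all but a tiny part of
\(\Sigma\setminus(\re R\cup Q)\). Now apply (G4).
\end{proof}

\section{Proof of the Theorems}

We keep the graph and the colouring of Section~3. A \emph{good partition} is a
partition of \(V(G)\) into at most three monochromatic trees in the bipartite
model, and into at most two in the ordinary model.

\begin{prop}[One dominant tree]\label{prop:one}
Let \(R\) be a thin red tree, disjoint from \(\Lambda\), which with some backing
supports all but a tiny set of vertices. Then either there is a good partition, or
some extension \(R^+\) of \(R\) and some thin blue tree disjoint from
\(R^+\cup\Lambda\) together support an entire side.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:closure}, with \(Z\) consisting of \(\Lambda\) and the
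unsupported vertices. Put \(S=V(G)\setminus C_R\subseteq Z\). Suppose that
\(u,v\in S\) lie on the same side, that they are not the ends of a weak path, and
that \(u\) has at most \(2D+8\) neighbours in \(S\). Then they have at least
\(\ell/100-o(h)\) common neighbours in \(C_R\setminus(R\cup\Lambda)\). Fewer than
\(2h\) of these are joined to \(u\) or \(v\) in red. Hence \(u\) and \(v\) are
linked in blue.

\step{Case 1. \(S\not\subseteq\Lambda\).}
By (G3), some \(u\in S\setminus\Lambda\) has at most \(2D\) neighbours in
\(S\setminus\Lambda\), and so at most \(2D+8\) in \(S\). It is linked in blue to
every other vertex of \(S\) on its side. Realise these links by a thin set \(W\)
outside \(R^+\cup\Lambda\). Then \(R^+\) and the blue star \(\{u\}\cup W\) support
the side of \(u\).

\step{Case 2. \(S\subseteq\Lambda\).}
Now any two vertices of \(S\) on the same side are linked in blue, unless they are
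the ends of a weak path. Let \(S'\subseteq S\) lie in one side, and call \(S'\)
\emph{bad} if it consists of exactly the two ends of a weak path. If \(S'\) is not
bad, then the blue links connect it. It therefore lies in a thin blue tree whose
other vertices are in the opposite side and outside \(R^+\cup\Lambda\).

Suppose that \(S'=\{u,v\}\) is bad and that the middle vertex \(w\) of its weak
path is not in \(S\). Then \(w\in\re{R^+}\setminus R^+\). If \(uwv\) is
monochromatic, use it as a tree. If not, add \(w\) to \(R^+\). One of \(u,v\) then
lies in the reach of \(R^+\), and we use the other as a one-vertex tree.

In each of these situations, one new tree takes care of \(S'\). By
Lemma~\ref{lem:partition}, this gives a good partition in the ordinary model. It
also gives one in the bipartite model, where the trees for the two sides are
disjoint, unless, up to symmetry, \(S\cap A=\{u,v\}\) is bad and \(w\in S\cap B\).

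In this last situation, suppose first that \(uwv\) is monochromatic. Use it as one
tree and treat \((S\cap B)\setminus\{w\}\) as above. If that set is bad, its middle
vertex is not in \(S\), because weak paths are disjoint. Suppose instead that \(uw\)
is blue and \(vw\) is red. The set \(S\cap B\) contains \(w\), so it is not bad. Add
\(u\) to its blue tree, and use \(v\) as a one-vertex tree. In both cases
Lemma~\ref{lem:partition} applies.
\end{proof}

For the next two propositions, \(G\) is bipartite. A set \emph{nearly covers} a
side if every vertex has at most \(d/100\) neighbours that lie in this side but not
in the set. By (G1) and double counting, the set then contains at least \(0.98n\)
vertices of the side. A system consisting of a red tree \(R\) and a blue tree
\(L\), both disjoint from \(\Lambda\), \emph{controls} a side if it supports that
side and \(\re R\cup\re L\) nearly covers it.

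\begin{prop}[Controlling one side is enough]\label{prop:finish}
If some system \((R,L)\) controls a side, then there is a good partition.
\end{prop}

\begin{proof}
Let the side be \(B\). Only the parts of the backings in \(A\) are needed to support
\(B\), so we assume that \(F_R,F_L\subseteq A\).

\step{Step 1. Weak paths and links.}
By Lemma~\ref{lem:closure} with \(Z=\Lambda\), we may assume that
\(\Lambda\cap B\subseteq\re R\cup\re L\). For each weak path that has both colours
and has its middle vertex in \(B\), add that vertex to one tree whose reach contains
it. This puts one end of the path into the reach of that tree, and the trees remain
thin. From now on, every weak path with both ends in
\(A\setminus(\re R\cup\re L)\) is monochromatic and its middle vertex lies in
neither tree. This stays true under extensions. We regard the ends of such a path
as linked in its colour, and we realise this link by the middle vertex.

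Suppose that Lemma~\ref{lem:closure} is applied to any extension of \((R,L)\), with
a tiny set \(Z\subseteq A\) and any thin set \(Q\). Put
\(Z'=Z\setminus(C_R\cup C_L)\). Then
\begin{equation}\label{eq:linked}
\text{any two vertices of \(Z'\) are linked in some colour.}
\end{equation}
Indeed, we may assume that they have at least \(\ell/100\) common neighbours, and
all of these lie in \(B\subseteq C_R\cup C_L\). Discard those in \(Q_0\), those in
\(C_R\) joined to either vertex in red, and those in \(C_L\) joined to either vertex
in blue. At most \(4h+O(t)\) are discarded. Each remaining one is joined to both
vertices in the same colour, which proves \eqref{eq:linked}.

\begin{claim}
If some extension of \((R,L)\), possibly with a subset of \(B\) added to one
backing, supports all but a tiny subset of \(A\), then there is a good partition.
\end{claim}

To see this, apply Lemma~\ref{lem:closure} with \(Z\) the set of unsupported
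vertices. By \eqref{eq:linked} and Lemma~\ref{lem:complete}, the links of one colour
connect \(Z'\). Realising a spanning tree of them outside \(R^+\cup L^+\) gives a
third monochromatic tree containing \(Z'\). As \(Z'\) misses the backings and the
rest of this tree is thin, Lemma~\ref{lem:partition} applies.

\step{Step 2. A candidate for the third tree.}
By symmetry, assume that \(|\re R\cap B|\ge n/3\). Apply Lemma~\ref{lem:pair} with
\(\Sigma=A\) and \(Q=L\) to extend \(R\) and obtain a further blue tree \(L'\). Then
apply Lemma~\ref{lem:absorb} to \((R,L')\), again with \(Q=L\). If some vertex of
\(A\setminus(\re{R^+}\cup\re{L'^+})\) has at least \(0.4d\) neighbours in \(\re R\),
the Claim finishes the proof. So we assume that each such vertex has at least
\(0.58d\) neighbours in \(\re L\). Extend \(L\) by Lemma~\ref{lem:grow}, avoiding
\(R^+\cup L'^+\), and call the three resulting trees \(R,L,L'\) again. Put
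\[
X=A\setminus(\re R\cup\re L\cup\re{L'}),\qquad
Y=(A\cap\re{L'})\setminus(\re R\cup\re L).
\]
The set \(X\) is tiny. For \(x\in X\), the set \(J_x\) of red neighbours of \(x\) in
\(\re L\setminus(R\cup\Lambda)\) has size at least \(d/2\).

By Lemma~\ref{lem:partition} we may assume that \(X\ne\emptyset\). By the Claim we
may assume that \(|Y|\ge M\sqrt n\), where \(M\) is a sufficiently large constant.
We may also assume that every edge between \(Y\setminus\Lambda\) and
\(\re L\setminus(R\cup\Lambda)\) is red. Indeed, the two ends of a blue edge would
merge \(L'\) into \(L\), and the Claim would apply. By (G4), for each \(x\in X\)
the set
\[
Y_x=\{y\in Y: y\text{ has fewer than \(h\) red neighbours in }J_x\}
\]
is therefore tiny. Every vertex of \(Y\setminus Y_x\) is linked to \(x\) in red.

\step{Step 3. Choosing the colour of the third tree.}
Fix \(x\in X\), and apply Lemma~\ref{lem:closure} to \((R,L)\) with \(Z=X\cup Y_x\)
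and \(Q=L'\cup\{x\}\). The trees \(R^+\) and \(L^+\) support every vertex outside
\(Z'\cup(Y\setminus Y_x)\).

Suppose that every vertex of \(Z'\cap X\) is linked in blue to a vertex of
\(Z'\cap Y\). Realise one such link for each, outside \(R^+\cup L^+\). Since
\(Y\subseteq\re{L'}\), this gives a blue tree \(T\supseteq L'\cup Z'\), and \(T\)
supports \(Y\).

Otherwise, by \eqref{eq:linked}, some vertex of \(Z'\cap X\) is linked in red to
every vertex of \(Z'\cap Y\). Discard \(L'\). For each \(x'\in Z'\cap X\), choose a
vertex of
\[
Y\setminus(Y_x\cup Y_{x'}\cup R^+\cup L^+).
\]
This is possible for large \(M\), since \(Y\) misses \(R\cup L\) and the closure
added only a tiny set. The chosen vertex is linked in red to both \(x\) and \(x'\).
So \(x\), \(Z'\) and the chosen vertices form a tiny set connected by red links.
Realising a spanning tree of these links outside \(R^+\cup L^+\) gives a red tree
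\(T\supseteq Z'\cup\{x\}\). With the backing \(J_x\subseteq B\), it supports
\(Y\setminus Y_x\).

In both cases \(R^+,L^+,T\) are disjoint and support \(V(G)\). Apart from a thin
set, \(T\) lies in \(X\cup Y\), which meets no backing. Lemma~\ref{lem:partition}
gives a good partition.
\end{proof}

\begin{prop}\label{prop:bip}
In the bipartite model there is a good partition.
\end{prop}

\begin{proof}
Suppose not. By Proposition~\ref{prop:finish}, no system controls a side. Applying
Lemma~\ref{lem:grow} with \(Q=\emptyset\), we obtain the following.
\begin{itemize}
\item[(\(*\))] For every system \((R,L)\) of a red and a blue tree disjoint from
\(\Lambda\), each side contains a vertex with fewer than \(\delta d\) red
neighbours in \(\re R_2\) and fewer than \(\delta d\) blue neighbours in
\(\re L_2\). This vertex has \(o(d)\) neighbours in \(\re R\cap\re L\).
\end{itemize}

\step{Step 1. No thin monochromatic tree disjoint from \(\Lambda\) has a reach that
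nearly covers a side.}
Suppose that \(R\) is such a tree, say red, and that \(\re R\) nearly covers \(B\).
Apply Lemma~\ref{lem:pair} and then Lemma~\ref{lem:absorb}, with \(\Sigma=A\) and
\(Q=\emptyset\), writing \(R\) for the red tree produced by the former. The system
\((R^+,L^+)\) does not control \(A\), so some \(x\in A\) is outside both reaches.
This vertex has at least \(0.98d\) neighbours in \(\re R\). Hence there is a large
set \(J\subseteq\re R\) such that all but a tiny set of the vertices of
\(A\setminus\re R\) send only red edges to \(J\), and are supported by \(R\) with
backing \(J\).

Discard the blue tree and add a sample of \(J\) to \(R\). Then \(A\setminus\re R\)
is null, so we can repeat the argument with the sides exchanged. We obtain a tree
whose reach nearly covers both sides and which, with the union of the two backings,
supports all but a tiny set. Proposition~\ref{prop:one} now gives a good partition
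or a system controlling a side, a contradiction.

\step{Step 2. Four trees.}
At least \(n/3\) vertices of \(B\setminus\Lambda\) have the same majority colour. By
Lemmas~\ref{lem:hub} and~\ref{lem:pair}, there is a system \((R_1,L_1)\) of a red
and a blue tree, disjoint from \(\Lambda\), such that
\(B\setminus(\re{R_1}\cup\re{L_1})\) is tiny. Let \(y\in B\) be given by (\(*\)). By
symmetry, assume that at least half of the edges at \(y\) are red. Then the set
\(J\) of red neighbours of \(y\) outside \(\re{R_1}_2\) is large. By Step~1, so are
\[
U_1=(B\cap\re{R_1})\setminus(L_1\cup\Lambda)
\qquad\text{and}\qquad
U_2=(B\cap\re{L_1})\setminus\Lambda.
\]

All edges between \(J\) and \(U_1\) are blue. Lemma~\ref{lem:mono} gives a thin blue
tree \(L_2\), disjoint from \(R_1\cup L_1\cup\Lambda\), whose reach contains
\(J\cup U_1\) up to a null set. A blue edge between
\((J\cap\re{L_2})\setminus\Lambda\) and \(U_2\) would merge \(L_1\) and \(L_2\) into
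a tree contradicting Step~1. So all edges between these two large sets are red.
Lemma~\ref{lem:mono} gives a thin red tree \(R_2\), disjoint from \(\Lambda\) and
the other three trees, whose reach contains \(U_2\) up to a null set.

Write \(A_{ij}\) and \(B_{ij}\) for the parts of
\((\re{R_i}\cap\re{L_j})\setminus\Lambda\) in \(A\) and in \(B\). We have shown that
\(B\setminus(B_{12}\cup B_{21})\) is null. By Step~1, the following holds for these
trees and for all their extensions:
\begin{equation}\label{eq:apart}
\begin{gathered}
\text{no red path of length at most \(4\) in \(G-\Lambda\) joins \(R_1\) to \(R_2\),}\\
\text{and no such blue path joins \(L_1\) to \(L_2\).}
\end{gathered}
\end{equation}

\step{Step 3. Backings.}
Applying (\(*\)) to \((R_1,L_2)\) and to \((R_2,L_1)\), we see that each of
\(B_{21}\) and \(B_{12}\) contains at least \(0.98d\) vertices of some
neighbourhood. Let \(v\in A\setminus\Lambda\) have neighbours in both sets. By
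\eqref{eq:apart}, no colour appears on edges from \(v\) to both of them. Thus all
edges from \(v\) to one set are red, and all edges to the other are blue.

Add disjoint samples of \(B_{12}\) to \(R_1\) and \(L_2\), and disjoint samples of
\(B_{21}\) to \(R_2\) and \(L_1\), choosing each outside \(\Lambda\) and the current
trees. For the extended trees, \(A\setminus(A_{11}\cup A_{22})\) is null. By
(\(*\)), each of \(A_{11}\) and \(A_{22}\) contains at least \(0.98d\) vertices of
some neighbourhood. As before, a vertex of \(B\setminus\Lambda\) with neighbours in
both sets sends only red edges to one and only blue edges to the other.

The four \emph{classes} \(A_{11},A_{22},B_{12},B_{21}\) are disjoint by
\eqref{eq:apart}. In the class with indices \(ij\), choose two disjoint sets of size
\(d/3\) within one neighbourhood. Put one into the backing of \(R_i\) and the other
into the backing of \(L_j\). By (G4), there is a tiny set \(Z\supseteq\Lambda\) such
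that
\begin{itemize}
\item each vertex of \(A\setminus Z\) is supported by both \(R_1\) and \(L_1\), or
by both \(R_2\) and \(L_2\);
\item each vertex of \(B\setminus Z\) is supported by both \(R_1\) and \(L_2\), or
by both \(R_2\) and \(L_1\).
\end{itemize}

\step{Step 4. The exceptional vertices.}
Apply Lemma~\ref{lem:closure} to the four trees and \(Z\), with \(Q=\emptyset\). Let
\(\cT(v)\) be the set of trees \(T\) with \(v\in C_T\). Every vertex has at least
\(h\) neighbours of one colour outside \(Q_0\) in one class, and each class lies in
the reach of a tree of either colour. So no \(\cT(v)\) is empty. By
\eqref{eq:apart}, if \(v\notin\Lambda\), then \(\cT(v)\) does not contain two trees
of the same colour.

Let \(U_{ij}\) be the set of vertices \(v\) with \(R_i,L_j\notin\cT(v)\), where
\(v\) ranges over \(B\) if \(i=j\) and over \(A\) if \(i\ne j\). These four sets are
disjoint, and their union \(U\) lies in \(Z\). None of them is empty, for otherwise
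\((R_i^+,L_j^+)\) would control the corresponding side.

If \(w\in A\setminus(U\cup\Lambda)\), then \(\cT(w)\) meets both \(\{R_1,L_2\}\) and
\(\{R_2,L_1\}\). It is therefore \(\{R_1,L_1\}\) or \(\{R_2,L_2\}\). By
Lemma~\ref{lem:closure}(iii), a vertex of \(U_{ii}\) has fewer than \(2h\)
neighbours \(w\notin Q_0\) with \(\cT(w)=\{R_i,L_i\}\). Consequently, a vertex of
\(U_{11}\) and a vertex of \(U_{22}\) have at least \(\ell/200\) common neighbours
in \(U\setminus\Lambda\), unless they are the ends of a weak path. The same holds
for \(U_{12}\) and \(U_{21}\).

If \(U\setminus\Lambda\) were non-empty, it would thus induce a graph of minimum
degree at least \(\ell/200>2D\), contrary to (G3). Hence \(U\subseteq\Lambda\), and
all the pairs just considered are the ends of weak paths. Since weak paths are
disjoint, we can write
\[
U_{11}=\{y\},\qquad U_{22}=\{y'\},\qquad U_{12}=\{x\},\qquad U_{21}=\{x'\}.
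\]

Every vertex \(v\notin U\) has \(|\cT(v)|\ge2\). By Lemma~\ref{lem:partition}, no
three of the extended trees support \(V(G)\). So \(\cT(y),\cT(y'),\cT(x),\cT(x')\)
are the four distinct singletons. If \(\cT(y)=\{R_2\}\), then \(\cT(x)=\{L_1\}\),
and so \(\cT(y')=\{R_1\}\). If \(\cT(y)=\{L_2\}\), then \(\cT(x')=\{R_1\}\), and so
\(\cT(y')=\{L_1\}\). By symmetry, assume the former. Then \(y\in\re{R_2^+}\) and
\(y'\in\re{R_1^+}\).

Let \(ywy'\) be the weak path. The vertex \(w\) lies in \(Z\setminus U\), so it is
in the reach of at least two of the extended trees, and none of \(y,w,y'\) lies in a
tree. If both edges of the path are red, or if \(w\in\re{R_1^+}\cap\re{R_2^+}\),
then we merge \(R_1^+\) and \(R_2^+\) using vertices of the path, and unite their
backings. Otherwise \(w\in\re{L_j^+}\) for some \(j\), and one edge of the path, say
\(wy\), is blue. Add \(w\) to \(L_j^+\). Then \(L_j^+\) supports \(y\), and we can
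discard \(R_2^+\). In either case three disjoint thin trees support \(V(G)\), and
Lemma~\ref{lem:partition} gives the final contradiction.
\end{proof}

\begin{prop}\label{prop:gnp}
In the ordinary model there is a good partition.
\end{prop}

\begin{proof}
At least \(n/3\) vertices outside \(\Lambda\) have the same majority colour. By
Lemmas~\ref{lem:hub} and~\ref{lem:pair}, there is a system \((R,L)\) of a red and a
blue tree, disjoint from \(\Lambda\), whose reaches contain all but a tiny set of
vertices. Take the extension from Lemma~\ref{lem:absorb}. If its reaches cover
\(V(G)\), apply Lemma~\ref{lem:partition}. Otherwise an uncovered vertex has at
least \(0.4d\) neighbours in \(\re R\) or in \(\re L\). So one of \(R,L\), with a
suitable backing, supports all but a tiny set. As \(V(G)\) is the only side,
Proposition~\ref{prop:one} and Lemma~\ref{lem:partition} finish the proof.
\end{proof}

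It remains to pass to the random process.

\begin{proof}[Proof of Theorems~\ref{thm:bip} and~\ref{thm:gnp}]
In both models, \(\tau\) is the first time at which there is no distant pair. By
Lemma~\ref{lem:poisson} and monotonicity, with high probability \(G_-\) has a
distant pair and \(G_+\) has none. Then
\[
G_-\subseteq G_{\tau-1}\subseteq G_\tau\subseteq G_+ .
\]
By Lemma~\ref{lem:typical}, with high probability \(G_\tau\) satisfies (G1)--(G6).
Propositions~\ref{prop:bip} and~\ref{prop:gnp} then give a good partition for every
colouring of \(G_\tau\). By monotonicity, the upper bounds hold for all
\(m\ge\tau\).

For the lower bounds it is enough to colour \(G_{\tau-1}\). This graph has maximum
degree at most \(1.01d=o(n)\) and contains a distant pair \(u,v\). In the ordinary
model, colour the edges at \(u\) and \(v\) red and all other edges blue. Choose a
third vertex \(z\) adjacent to neither. No monochromatic component contains two of
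\(u,v,z\), so \(\tc_2(G_{\tau-1})\ge3\).

In the bipartite model, say \(u,v\in A\). Choose \(y\in B\) adjacent to neither, and
\(z\in A\setminus\{u,v\}\) not adjacent to \(y\). Colour the edges at \(u,v,y\) red
and all other edges blue. The red graph consists of three disjoint stars centred at
\(u,v,y\), none of which contains \(z\), and their centres have no blue edges. No
monochromatic component contains two of \(u,v,y,z\), so \(\tc_2(G_{\tau-1})\ge4\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:window}]
The edges with label at most \(p\) form one of the graphs \(G_m\). By
Theorems~\ref{thm:bip} and~\ref{thm:gnp}, each event in the corollary differs with
probability \(o(1)\) from the event that this graph has no distant pair. For finite
\(c\), apply Lemma~\ref{lem:poisson}. The cases \(c=\pm\infty\) follow by
monotonicity.
\end{proof}

\end{document}
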